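\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Jc}{\mathcal{J}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\Wc}{\mathcal{W}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\bb}{\overline{b}}
\newcommand{\BB}{\overline{B}}
\newcommand{\Cb}{\overline{C}}
\newcommand{\Om}{\Omega}
\newcommand{\Ome}{\Omega_{\epsilon}}
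\newcommand{\Bare}{\mathrm{Bar}_{\epsilon}}
\newcommand{\eps}{\varepsilon}
\newcommand{\nat}{\natural}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pf}{\noindent{\it Proof:} }
\newcommand{\cqfd}{\hfill\rule{1ex}{1ex}\medskip}

\begin{document}

\begin{center}
{\large\bf THE GENERALIZED CHERN CHARACTER\\[1mm]
AS A CHERN--WEIL FORM}
\vskip 0.7cm
Claude. Autonomous unpublished manuscript
\end{center}
\vskip 0.3cm

\begin{abstract}
We give a short proof of Perrot's result \cite{P} that a connection over
any number of differential graded algebras and coalgebras has a homotopy
invariant Chern character in the tensor product of their $X$-complexes.
After one variable is adjoined to each factor, the character is the trace
of the exponential of a single curvature. It is closed by the Bianchi
identity and by the fact that the exponential is its own derivative. No
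free product or induction is needed, and one formula covers any number of
factors. For two factors we recover Perrot's explicit cocycle, and with it
his bivariant Chern character in entire cyclic cohomology and his
characteristic map for Hopf algebras.
\end{abstract}

\section{Introduction}

The purpose of this paper is to simplify the main construction of
\cite{P}, the {\it generalized Chern character}. Its input is a family of
differential graded (DG) coalgebras $\Cc_1,\ldots,\Cc_n$, a family of DG
algebras $\Rc_{n+1},\ldots,\Rc_N$, and a superconnection $A$ in the
associated convolution algebra, possibly with coefficients in an algebra
of operators. Its output is a cocycle
\begin{equation}\label{map}
X(\Cc_1)\otimes\ldots\otimes X(\Cc_n)\longrightarrow
X(\Rc_{n+1})\otimes\ldots\otimes X(\Rc_N)\ ,
\end{equation}
built from the exponential of the curvature $F$ of $A$, whose class
depends only on the homotopy class of $A$. The case $N=1$ is due to
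Quillen \cite{Q1,Q2}. When the $\Cc_i$ are bar constructions and the
$\Rc_j$ are tensor algebras, (\ref{map}) is a multilinear map between
cyclic homologies which extends the JLO cocycle \cite{JLO} and the
bivariant character of \cite{P3}.

The difficulty is that the $X$-complex does not commute with tensor
products. Adapting ideas of Cuntz and Quillen \cite{CQ}, Perrot lifts $A$
to the free product $\Rc_1*\Rc_2$, defines a map
$X(\Rc_1*\Rc_2)\to X(\Rc_1)\otimes X(\Rc_2)$ by induction on words,
checks that it is well defined and commutes with the boundaries, and
solves a differential equation to evaluate it on Quillen's cocycle. Each
further factor requires another round. Related product formulas appear in
\cite{Kh,Pu}, and in \cite{U} for the JLO cocycle.

We use instead the fact that algebras with a derivation and a trace can be
tensored with no correction terms. For each factor we adjoin the one-forms
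and an even variable $t_i$. The extended algebra has a trace with values
in the whole $X$-complex, and the tensor product $T$ of these traces gives
the character:
\begin{equation}\label{main}
\Ch(A)=T\exp\Big(-F+\sum_{i=1}^N(t_i-\dd_iA)\Big)\ .
\end{equation}
The extended algebra is not new. It is a truncation of the algebra
$\Om\Rc*\cc[t]$ of Ginzburg and Schedler \cite{GS1}, to whom we owe the
contraction $\iota$ used below, its commutation relation with $\dd$, and
the description of $\Rc$ by cyclic words linear in $t$. An analogue of
multiplication by $e^t$ occurs in their work as the Tsygan map \cite{GS2}.
Our contribution is to use one variable per factor and to put these
variables in the curvature.

The paper is arranged as follows. Section \ref{sgen} proves that
(\ref{main}) is a homotopy invariant cocycle (theorem \ref{tmain}). For
$N=2$, an integration by parts then shows that the explicit cochain of
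\cite[Proposition 2.5]{P} differs from ours by a coboundary. For $N\ge3$,
\cite[Remark 2.7]{P} obtains a cocycle by recursion and gives no formula.
Formula (\ref{main}) replaces that recursion, and we do not compare the
two outputs.

Section \ref{sbiv} deduces the bivariant Chern character
\cite[Theorem 3.6]{P}, and section \ref{shopf} the characteristic map of
an equivariant $K$-cycle \cite[Theorem 4.8]{P}, in both cases for Perrot's
own cocycle. The only facts quoted there are the standard descriptions of
cyclic homology which enter the statements. Sections 5 and 6 of \cite{P}
apply this same cocycle to secondary classes and BRS cohomology under
further analytic hypotheses, and we do not revisit them.

Throughout, vector spaces are $\zz_2$-graded complete bornological spaces
\cite{Me}, linear maps are bounded, and $\otimes$ is the completed tensor
product. Commutators, derivations and traces are graded. The DG algebras
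are unital and the DG coalgebras counital. The augmented $X$-complex of
\cite{P} is the $X$-complex of the unitalization, so the non-unital case
is included.

\section{Generalized Chern character}\label{sgen}

We first describe the extension attached to one factor and recall the
rules for handling exponentials. The theorem follows by taking tensor
products. The section ends with the case of two factors.

Let $(\Rc,\delta)$ be a DG algebra. We write $\dd:\Rc\to\Om^1\Rc$ for the
universal derivation, regarded as odd, and extend $\delta$ to one-forms by
$\delta\dd=-\dd\delta$. Let $\nat:\Om^1\Rc\to\Om^1\Rc_\nat$ be the
quotient by the closed span of commutators. Quillen's complex is
$X(\Rc)=\Rc\oplus\Om^1\Rc_\nat$ with boundary $\partial=\delta+\bb+\BB$,
where
\[
\bb(\nat\,x\dd y)=(-)^{|x|}[x,y]\ ,\qquad \BB x=\nat\,\dd x\ ,
\]
and each of $\bb,\BB$ is zero on the other summand.

Let $\Rc t\Rc\cong\Rc\otimes\Rc$ be the free bimodule on an even generator
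$t$, and form the square-zero extension
\[
W(\Rc)=\Rc\oplus M\ ,\qquad M=\Om^1\Rc\oplus\Rc t\Rc\ ,\qquad M^2=0\ .
\]
Extend $\delta$ to it by $\delta t=0$, and $\dd$ by $\dd M=0$. Since
$x\mapsto[x,t]$ is a derivation, there is an odd bimodule map
\[
\iota:\Om^1\Rc\to\Rc t\Rc\ ,\qquad \iota(x\dd y)=(-)^{|x|}x[y,t]\ ,
\]
which we extend by zero on $\Rc\oplus\Rc t\Rc$. Let $\pi$ be the
projection of $W(\Rc)$ onto $\Rc$, and let $\mu$ be the operator which
erases $t$: it sends $xty$ to $xy$ and vanishes on $\Rc\oplus\Om^1\Rc$.
Finally define $T:W(\Rc)\to X(\Rc)$ by
\[
T(x)=0\ ,\qquad T(x\dd y)=\nat\,x\dd y\ ,\qquad T(xty)=(-)^{|x||y|}yx\ .
\]

\begin{lemma}\label{lw}
i) The operators $\delta,\dd,\iota$ are odd derivations of $W(\Rc)$. Their
sum $\nabla$ satisfies $\nabla t=0$ and $\nabla^2=-[t,\cdot\,]$.\\
ii) The map $T$ is a trace, and $\delta T=T\delta$, $\bb T=T\iota$,
$\BB T=T\dd\mu$.\\
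iii) If $\eps$ is an even central variable with $\eps^2=0$, then
$\pi+\eps\mu:W(\Rc)\to W(\Rc)[\eps]$ is a unital homomorphism.
\end{lemma}
\pf i) The Leibniz rules follow from the definitions and $M^2=0$. Both
$\nabla^2$ and $-[t,\cdot\,]$ are derivations, so it suffices to compare
them on generators. They vanish on $t$. For $x\in\Rc$ we have
$\nabla^2x=\iota\dd x=[x,t]$ and
$\nabla^2\dd x=\delta[x,t]-\iota\dd\delta x=0=[t,\dd x]$.

ii) By construction $T$ commutes with $\delta$ and vanishes on $\Rc$ and
on $[\Rc,M]$. The operators $\bb T$ and $T\iota$ vanish on
$\Rc\oplus\Rc t\Rc$, and both send $x\dd y$ to $(-)^{|x|}[x,y]$. The
operators $\BB T$ and $T\dd\mu$ vanish on $\Rc\oplus\Om^1\Rc$, and they
agree on $xty$ because $\nat\dd[x,y]=0$.

iii) The restriction $\mu:M\to\Rc$ is a bimodule map. \cqfd

The lemma consists of identities between maps built from the product, the
unit, the differential and the flip, so its arrows can be reversed. For a
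DG coalgebra $\Cc$ with coproduct $\Delta$ and counit $\eta$, let
$\Om_1\Cc$ be the cokernel of $\Delta$ with the opposite parity, and
$\Om_1\Cc^\nat$ its cocommutator subspace. We obtain Quillen's complex
$X(\Cc)=\Cc\oplus\Om_1\Cc^\nat$ and a coalgebra
\[
W(\Cc)=\Cc\oplus\Om_1\Cc\oplus(\Cc\otimes\Cc)\ .
\]
Here $t$ is the linear form $\eta\otimes\eta$, the map $\pi$ is the
projection onto $\Cc$, and $\mu$ is $\Delta:\Cc\to\Cc\otimes\Cc$. The map
$\iota$ is the quotient map $\Cc\otimes\Cc\to\Om_1\Cc$, and
$\dd:\Om_1\Cc\to\Cc$ is induced by $\eta\otimes\id-\id\otimes\eta$. The
cotrace $T:X(\Cc)\to W(\Cc)$ is the inclusion on $\Om_1\Cc^\nat$ and the
flipped coproduct on $\Cc$. As in \cite{P}, an operator $q$ on the source
of a map $f$ acts by $f\mapsto(-)^{|q||f|}f\circ q$. Lemma \ref{lw} holds
as written for these transposed operators and the convolution product.

\medskip
We turn to exponentials. Let $\Sc$ be a unital algebra and $\Jc$ an ideal
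of ``trace-class'' elements, with its own complete bornology for which the
inclusion and the products by $\Sc$ are bounded. Continuity and
differentiability of functions are understood in one of the Banach
subspaces which define the bornology.

\begin{definition}\label{dsum}
An even element $F\in\Sc$ is \emph{summable} if there is a $C^1$ function
$u:[0,1]\to\Sc$ with $u'=-Fu=-uF$, $u(0)=1$, and $u(s)\in\Jc$ for $s>0$.
We write $u(s)=e^{-sF}$.
\end{definition}

The usual Duhamel rules apply. Indeed, if $v'=-Fv+g$, differentiation of
$r\mapsto e^{-(s-r)F}v(r)$ gives
\begin{equation}\label{var}
v(s)=e^{-sF}v(0)+\int_0^se^{-(s-r)F}g(r)\,dr\ .
\end{equation}
Hence $e^{-sF}$ is unique, obeys the semigroup law, and is preserved by
unital homomorphisms. For a derivation $Q$, the choice $v=Qe^{-sF}$ gives
\begin{equation}\label{duh}
Qe^{-sF}=-\int_0^se^{-(s-r)F}(QF)\,e^{-rF}\,dr\ .
\end{equation}
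If $U$ is even and lies in a nilpotent ideal, then $F-U$ is summable. Its
exponential is the finite sum
\begin{equation}\label{dyson}
e^{-s(F-U)}=\sum_{k\ge0}\ \int_{s_0+\ldots+s_k=s}
e^{-s_0F}Ue^{-s_1F}\ldots Ue^{-s_kF}\,ds_1\ldots ds_k\ ,
\end{equation}
where all $s_l\ge0$, as one checks by differentiation. These integrals lie
in $\Jc$ for $s>0$, whatever elements are inserted between the
exponentials. To see this, put $a=s/(k+1)$ and write
$e^{-s_lF}=e^{-aF}e^{-(s_l-a)F}$ on the part of the simplex where $s_l$ is
the largest coordinate; the integrand is then continuous with values in
$\Jc$.\footnote{After a completed tensor product, the map $j:\Jc\to\Sc$
may fail to be injective. This is harmless. One still has $x\,j(y)=j(x)\,y$,
so a product of two trace-class elements has a canonical preimage. Read
$e^{-sF}$ as $e^{-sF/2}e^{-sF/2}$ and apply each rule to one factor at a
time.}

\medskip
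Now fix DG coalgebras $\Cc_1,\ldots,\Cc_n$ and DG algebras
$\Rc_{n+1},\ldots,\Rc_N$. Fix also a DG algebra of coefficients $\Lc$, a
DG ideal $\ell^1\subset\Lc$ with its own bornology as above, and a trace
$\tau:\ell^1\to\Vc$, that is, a chain map to a complex $\Vc$ which
vanishes on $[\Lc,\ell^1]$. Changing the parity of $\Vc$ if necessary, we
take $\tau$ even. Put
\begin{align*}
\Sc&=\textstyle\Hom\big(\bigotimes_i\Cc_i\,,\
      \Lc\otimes\bigotimes_j\Rc_j\big)\ ,\\
\Wc&=\textstyle\Hom\big(\bigotimes_iW(\Cc_i)\,,\
      \Lc\otimes\bigotimes_jW(\Rc_j)\big)\ ,\\
\Xc&=\textstyle\Hom\big(\bigotimes_iX(\Cc_i)\,,\
      \Vc\otimes\bigotimes_jX(\Rc_j)\big)\ .
\end{align*}
Then $\Sc\subset\Wc$ are convolution algebras, whose trace-class ideals
are obtained by replacing $\Lc$ with $\ell^1$. The traces, the cotraces
and $\tau$ combine into one trace $T$ from the trace-class ideal of $\Wc$
to $\Xc$.

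A subscript $i$ means that an operator acts on the $i$-th factor, and
$\delta_0$ comes from the differentials of $\Lc$ and $\Vc$. Likewise
$t_i\in\Wc$ is $t$ in the $i$-th factor, tensored with units and counits.
Operators with different subscripts commute in the graded sense. The
algebra $\Wc$ is graded by the subsets of $\{1,\ldots,N\}$, which we call
{\it weights}: $\Sc$ has empty weight, while $t_i$ and $\dd_i\Sc$ have
weight $\{i\}$. The trace $T$ vanishes except in full weight.

Lemma \ref{lw} is unaffected if all the odd operators of one factor change
sign. We fix any such signs and absorb them in the notation. With the sign
$+$ on the source and $-$ on the target, the cocycles of $\Xc$ are the
chain maps. Write
\[
\delta=\sum_{i=0}^N\delta_i\ ,\quad
\nabla=\delta+\sum_{i=1}^N(\iota_i+\dd_i)\ ,\quad
\partial=\delta+\sum_{i=1}^N(\bb_i+\BB_i)\ ,\quad
t=\sum_{i=1}^Nt_i\ .
\]
Summing the identities of the lemma and using $\dd_i=\dd_i\pi_i$, we get
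\begin{equation}\label{rules}
\nabla t=0\ ,\qquad\nabla^2=-[t,\cdot\,]\ ,\qquad
\partial T=T\nabla+\sum_{i=1}^NT\dd_i(\mu_i-\pi_i)\ .
\end{equation}

A {\it connection} is an odd element $A\in\Sc$. It is called summable if
its curvature $F=\delta A+A^2$ is summable. A {\it smooth homotopy} is a
summable connection with coefficients in $\Lc\otimes C^\infty[0,1]$. The
curvature of $A$ in the extended algebra is
\[
\FF=\nabla A+A^2-t=F-\sum_{i=1}^NU_i\ ,\qquad U_i=t_i-\dd_iA\ .
\]
The elements of non-empty weight span a nilpotent ideal, so $\FF$ is
summable whenever $F$ is.

\begin{theorem}\label{tmain}
For every summable connection $A$, the element $\Ch(A)=Te^{-\FF}$ is an
even cocycle of $(\Xc,\partial)$, and its class is invariant under smooth
homotopies. With $\Delta_N$ the standard simplex, it is given by
\begin{equation}\label{explicit}
\Ch(A)=\sum_{\sigma\in S_N}\int_{\Delta_N}
T\big(e^{-s_0F}U_{\sigma(1)}e^{-s_1F}\ldots U_{\sigma(N)}e^{-s_NF}\big)
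\,ds_1\ldots ds_N\ .
\end{equation}
\end{theorem}
\pf The first two rules in (\ref{rules}) give the Bianchi identity
\[
\nabla\FF+[A,\FF]=\nabla^2A-[A,t]=0\ .
\]
By (\ref{duh}), $\nabla e^{-\FF}=-[A,e^{-\FF}]$, so $T\nabla e^{-\FF}=0$.

Next, the homomorphism $\pi_i+\eps\mu_i$ sends $\FF$ to $\pi_i\FF-\eps$.
It therefore sends $e^{-\FF}$ to $(1+\eps)\,\pi_ie^{-\FF}$, which means
that
\begin{equation}\label{key}
\mu_ie^{-\FF}=\pi_ie^{-\FF}\ .
\end{equation}
The third rule in (\ref{rules}) now gives $\partial\,Te^{-\FF}=0$. Formula
(\ref{explicit}) is the part of full weight in (\ref{dyson}).

For a smooth homotopy with parameter $x\in[0,1]$, we follow the usual
argument, also used in \cite{P}. Tensor $\Lc$, $\ell^1$ and $\Vc$ with the
de Rham algebra $\Om[0,1]$. The curvature changes by a multiple of $dx$,
so it remains summable. We obtain a cocycle $\Ch(A_x)+dx\,\beta_x$, and
the $dx$-component of the cocycle condition reads
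$\frac{d}{dx}\Ch(A_x)=\pm\partial\beta_x$. It remains to integrate over
$x$. \cqfd

\begin{remark}\label{rprop}\textup{
For $N=1$, formula (\ref{explicit}) is Quillen's cocycle
$\tau(e^{-F}-\nat\,e^{-F}\dd A)$. For any $N$ the formula is additive
under direct sums of coefficients, natural in each factor, and symmetric
under permutations of the factors. It is also multiplicative: if
$A=A'\otimes1+1\otimes A''$, then $\FF=\FF'\otimes1+1\otimes\FF''$, so
$\Ch(A)=\Ch(A')\otimes\Ch(A'')$. The version with formal power series is
obtained by replacing $A$ with $\lambda A$ over the rings
$\cc[\lambda]/(\lambda^m)$ and taking $\ell^1=\Lc$.}
\end{remark}

For the rest of the section let $N=2$. Perrot's cochain is
\begin{equation}\label{per}
\ch(A)=T(U_1e^{-F}U_2)+\int_{\Delta_2}
T\big(e^{-s_0F}\dd_2F\,e^{-s_1F}\dd_1F\,e^{-s_2F}\big)\,ds_1ds_2\ .
\end{equation}
Indeed, $T$ simply erases a factor $t_i$ standing at either end of a
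product, so the first term has the four components
\[
\tau e^{-F}\ ,\quad-\tau\nat_1\dd_1A\,e^{-F}\ ,\quad
-\tau\nat_2e^{-F}\dd_2A\ ,\quad\tau\nat_1\nat_2\dd_1A\,e^{-F}\dd_2A\ .
\]
Thus (\ref{per}) is the formula of \cite[Proposition 2.5]{P}, with the
trace $\tau$ included in the notation. Choosing the sign $-$ on the second
factor gives the formula used in sections 3 and 4 of \cite{P}.

Set $\langle x,y\rangle_s=T(xe^{-sF}ye^{-(1-s)F})$. Since $T$ is a trace
and the $\dd_iF$ are odd, formulas (\ref{explicit}) and (\ref{per}) become
\begin{equation}\label{two}
\Ch(A)=\int_0^1\langle U_1,U_2\rangle_s\,ds\ ,\quad
\ch(A)=\langle U_1,U_2\rangle_1-\int_0^1s\,\langle\dd_1F,\dd_2F\rangle_s\,ds\ .
\end{equation}

\begin{proposition}\label{ptwo}
For a summable connection over two factors, one has
$\ch(A)=\Ch(A)+\partial\xi$, where
\[
\xi=\int_0^1s\,\langle\dd_1F,U_2\rangle_s\,ds
-\tfrac12\,\BB_1T(\FF e^{-\FF})\ .
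\]
In particular $\ch(A)$ is a cocycle, and its class is invariant under
smooth homotopies.
\end{proposition}
\pf Let $Q=\delta+\iota_1+\iota_2+[A,\cdot\,]$ be the weight-preserving
part of $\nabla+[A,\cdot\,]$. Sorting the Bianchi identity and the
relation $(\nabla+[A,\cdot\,])^2=[\FF,\cdot\,]$ by weight, we find
\[
QF=0\ ,\qquad QU_i=\dd_iF\ ,\qquad Q\dd_1F=Q^2U_1=[F,U_1]\ .
\]
By lemma \ref{lw}, $\partial T=TQ+T\dd_1\mu_1+T\dd_2\mu_2$. Hence
\[
\partial\langle\dd_1F,U_2\rangle_s=\langle[F,U_1],U_2\rangle_s
-\langle\dd_1F,\dd_2F\rangle_s+T\dd_2(\dd_1F\,e^{-F})\ .
\]
The first term on the right is $\frac{d}{ds}\langle U_1,U_2\rangle_s$. The
last equals $T\dd_1\dd_2e^{-F}$ by (\ref{duh}), since $T\dd_2$ is a trace.
Multiplying by $s$, integrating by parts and using (\ref{two}), we get
\[
\partial\int_0^1s\,\langle\dd_1F,U_2\rangle_s\,ds
=\ch(A)-\Ch(A)+\tfrac12\,T\dd_1\dd_2e^{-F}\ .
\]
It remains to account for the last term. The homomorphism
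$\pi_i+\eps\mu_i$ sends $\FF e^{-\FF}$ to
$(\pi_i\FF-\eps)(1+\eps)\pi_ie^{-\FF}$, so
$(\mu_i-\pi_i)(\FF e^{-\FF})=-\mu_ie^{-\FF}$ by (\ref{key}). The Bianchi
identity and (\ref{rules}) then give
$\partial T(\FF e^{-\FF})=-(\BB_1+\BB_2)\Ch(A)$. As $\BB_1$ has square
zero and anticommutes with $\partial$, we conclude, again by (\ref{key}),
that
\[
\partial\,\BB_1T(\FF e^{-\FF})=\BB_1\BB_2\,Te^{-\FF}
=T\dd_1\dd_2\,\mu_1\mu_2e^{-\FF}=T\dd_1\dd_2e^{-F}\ .
\]
This proves the formula. \cqfd

\section{Bivariant cyclic cohomology}\label{sbiv}

We now take bar constructions as coalgebras and tensor algebras as
algebras. The cocycles of section \ref{sgen} then become chain maps
between entire cyclic complexes.

Let $\Ac$ and $\Bc$ be trivially graded algebras, not necessarily unital,
and denote unitalization by a tilde. Let $\Om\Ac$ be the space of
non-commutative forms, with its usual operators $d$, $b$, $B$ and
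$\kappa=1-(bd+db)$. Its entire completion $\Ome\Ac$ is taken for the
bornology generated by the sets $\bigcup_k[k/2]!\,(S\cup\{1\})(dS)^k$,
with $S\subset\Ac$ bounded. The group $HE_*(\Ac)$ is the homology of
$(\Ome\Ac,b+B)$, and $HE_*(\Ac,\Bc)$ is that of $\Hom(\Ome\Ac,\Ome\Bc)$.
We use two standard descriptions of these complexes.

\medskip\noindent
(a) Let $\Bare(\Ac)$ be the bar coalgebra $\bigoplus_{k\ge0}\Ac^{\otimes k}$
with differential $-b'$, completed for the bornology generated by the sets
$\bigcup_k[k/2]!\,S^{\otimes k}$. There is an isomorphism of complexes
$X(\Bare(\Ac))\cong\cc\oplus\Ome\Ac$ (see \cite{Q2}, and \cite{P3} for the
completion).

\medskip\noindent
(b) Let $\Tc\Bc$ be the algebra of even forms with the Fedosov product
$\omega_1\omega_2-d\omega_1d\omega_2$, completed in the same way but
without the factorials. Then
$X(\widetilde\Tc\Bc)=\cc\oplus X(\Tc\Bc)$. The odd part is identified with
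the odd forms by $\nat\,\omega\dd y\leftrightarrow\omega\,dy$ for
$y\in\Bc$, and the boundaries become, in each degree, polynomials in $b$
and $d$. Let $c$ be multiplication by $(-)^{[k/2]}[k/2]!$ in degree $k$,
and $P_1$ the spectral projection of $\kappa^2$ at $1$, which in each
degree is a polynomial in $\kappa$. Then $P_1c:X(\Tc\Bc)\to\Ome\Bc$ is a
homotopy equivalence \cite{CQ,Me}.

\medskip
Following \cite{P}, consider a quintuple $\Ec=(\Lc,\ell^1,\tau,\rho,D)$.
Here $\Lc$ has zero differential, $\tau:\ell^1\to\cc$ is a trace of degree
$i\in\zz_2$, and $\rho:\Ac\to\Lc\otimes\widetilde\Bc$ is an even
homomorphism. The element $D\in\Lc\otimes\widetilde\Bc$ is odd and has a
heat kernel $H(s)=e^{-sD^2}$, smooth on $[0,1]$ and trace-class for $s>0$.
Regard $D$ and $\rho$ as maps on the tensors of length $0$ and $1$
respectively. Their sum is a connection
\[
A=\rho+D\ \in\ \Sc=\Hom(\Bare(\Ac),\Lc\otimes\widetilde\Tc\Bc)\ .
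\]
The quintuple is {\it $\theta$-summable} when the exponential of the
curvature is a trace-class bounded map \cite[Definition 3.5]{P}. Perrot's
formula (\ref{per}) involves $e^{-sF}$ for all $s\in[0,1]$, so this is a
condition on the semigroup, and we understand it in the sense of
definition \ref{dsum}; see also remark \ref{rsum}. A homotopy is a
$\theta$-summable quintuple with coefficients in
$\Lc\otimes C^\infty[0,1]$.

\begin{theorem}[{\cite[Theorem 3.6]{P}}]\label{tbiv}
If $\Ec$ is $\theta$-summable of degree $i$, then $P_1c\circ\ch(A)$
defines a cocycle of parity $i$ in $\Hom(\Ome\Ac,\Ome\Bc)$. Its class
$\ch(\Ec)\in HE_i(\Ac,\Bc)$ is additive under direct sums and invariant
under smooth homotopies of $\rho$ and $D$.
\end{theorem}
\pf Apply proposition \ref{ptwo} to $\Cc_1=\Bare(\Ac)$ and
$\Rc_2=\widetilde\Tc\Bc$, with signs $+$ and $-$, and with $\Vc$ the line
of parity $i$. It shows that $\ch(A)$ is a chain map
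$X(\Cc_1)\to X(\Rc_2)$ of parity $i$ with homotopy invariant class. Drop
the two summands $\cc$ and use (a) and (b). Additivity is visible on
(\ref{per}). \cqfd

\begin{remark}\label{rsum}\textup{
Summability serves only to make the cochains bounded: in each bidegree,
the identities above hold for every quintuple. To see this, keep the
tensors of length $\le m$ in $\Bare(\Ac)$ and divide $\widetilde\Tc\Bc$ by
the forms of degree $>2m$. Viewing $H$ as a function with values in $\Sc$,
the function $g=H'+FH$ then takes values in a nilpotent ideal. The finite
sum $u=\sum_k(-)^kH*g^{*k}$, where $*$ is convolution in $s$, solves
$u'=-Fu$ with $u(0)=1$. It is trace-class for $s>0$ by the argument given
after (\ref{dyson}). A solution of $v'=-vF$ with $v(0)=1$ is built in the
same way, and $u=v$ because $v(s-r)u(r)$ does not depend on $r$. So the
truncated connection is always summable.}
\end{remark}

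\begin{remark}\textup{
With theorem \ref{tmain} in place of proposition \ref{ptwo}, the same
proof attaches to any summable connection in
$\Hom(\bigotimes_k\Bare(\Ac_k),\Lc\otimes\bigotimes_l\widetilde\Tc\Bc_l)$
a chain map $\bigotimes_k\Ome\Ac_k\to\bigotimes_l\Ome\Bc_l$ with homotopy
invariant class. This gives the multilinear transformations of entire
cyclic homology sought in the introduction of \cite{P}.}
\end{remark}

\section{Hopf algebras}\label{shopf}

In this section the second factor is a coalgebra built from a Hopf
algebra. The cocycle property is already known, and only the invariance
under the Hopf action has to be checked.

Let $\Hc$ be a trivially graded Hopf algebra with counit $\eta$ and
antipode $S$. Let $\chi$ be a character such that the twisted antipode
$S_\chi(h)=\sum\chi(h_{(0)})S(h_{(1)})$ is an involution. The spaces
$\Cb^k=\Hc\otimes(\ker\eta)^{\otimes k}$ are the coalgebra analogues of
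the spaces of $k$-forms. They carry the transposes of $d,b,\kappa,B$, as
well as the diagonal action of $\Hc$. A linear form $f$ on $\Cb^k$ is
{\it invariant} if $f(h\cdot y)=\chi(h)f(y)$. The definition of Hopf
cyclic homology rests on the following fact \cite{CM,Cr}, which we state
for normalized chains.

\medskip\noindent
(c) When $S_\chi^2=\id$, the operators $b$ and $d$, hence also $\kappa$
and $B$, preserve the invariant forms. The homology of $b+B$ on the
invariant part of $\prod_k\Hom(\Cb^k,\cc)$ is $HP^\chi_*(\Hc)$.

\medskip
The formulas of (b) are finite in each degree and can be transposed. They
make $\Cc_2=\bigoplus_k\Cb^{2k}$ a coalgebra, identify $X(\Cc_2)$ with
$\bigoplus_k\Cb^k$, and give a chain map $P_1c$ from $\Hom(X(\Cc_2),\cc)$
to the $(b+B)$-complex. By (c), the invariant forms are a subcomplex on
both sides and $P_1c$ preserves them. The Fedosov product only inserts
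units and multiplies neighbouring entries, without permuting them. Its
transpose therefore only applies $\eta$ and $\Delta$ to entries. Hence the
coproduct and the counit of $\Cc_2$ are $\Hc$-linear.

An {\it equivariant $K$-cycle} over $\Ac$ is a quintuple
$\Ec=(\Lc,\ell^1,\tau,\rho,D)$ as in section \ref{sbiv}, with
$\widetilde\Bc=\cc$, together with an action of $\Hc$ on $\Lc$ and
$\ell^1$ such that
\[
h(xy)=\sum h_{(0)}(x)h_{(1)}(y)\ ,\qquad h(1)=\eta(h)1\ ,\qquad
\tau\circ h=\chi(h)\tau\ .
\]
Take $\Cc_1=\Bare(\Ac)$. The connection $A\in\Hom(\Cc_1\otimes\Cc_2,\Lc)$
is given, for $a\in\Ac$ and $h\in\Cb^0=\Hc$, by
\[
A(1\otimes h)=h(D)\ ,\qquad A(a\otimes h)=h(\rho(a))\ ,
\]
and is zero on the other components. As before, $\Ec$ is $\theta$-summable
when $A$ is summable. Along a homotopy the action of $\Hc$ is constant.

\begin{theorem}[{\cite[Theorem 4.8]{P}}]\label{thopf}
Let $\Ec$ be a $\theta$-summable equivariant $K$-cycle of degree $i$. Then
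$P_1c\circ\ch(A)$ is a chain map from $\Ome\Ac$ to the invariant forms.
The induced map
\[
\ch(\Ec):HE_j(\Ac)\to HP^\chi_{j+i}(\Hc)\ ,\qquad j\in\zz_2\ ,
\]
is additive in $\Ec$ and invariant under smooth homotopies of $\rho$ and
$D$.
\end{theorem}
\pf Apply section \ref{sgen} to $\Cc_1$ and $\Cc_2$ with signs $+$ and
$-$, so that cocycles are chain maps $X(\Cc_1)\to\Hom(X(\Cc_2),\cc)$. It
suffices to show that $\Ch(A)$, the cochain $\xi$ of proposition
\ref{ptwo}, and the transgression $\beta_x$ of a homotopy take invariant
values. Then so does $\ch(A)=\Ch(A)+\partial\xi$, and we conclude as in
theorem \ref{tbiv}. As in \cite{P}, the invariance comes from that of
$\tau$.

In the algebra $\Wc'=\pi_2\Wc=\Hom(W(\Cc_1)\otimes\Cc_2,\Lc)$, consider
the $\Hc$-linear maps. They are the elements on which two unital
homomorphisms $\Wc'\to\Hom(\Hc,\Wc')$ agree, namely those given by the
actions on $\Cc_2$ and on $\Lc$. Hence they form a subalgebra. It contains
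$A$, $F$, $U_1$ and $\dd_1F$. It also contains $e^{-sF}$, because
homomorphisms preserve exponentials.

Expand $\Ch(A)$, $T(\FF e^{-\FF})$ and $\langle\dd_1F,U_2\rangle_s$ by
(\ref{dyson}). Each term of full weight contains $U_2$ exactly once, and
its other factors are $\Hc$-linear. By the trace property it can be
written as
\[
T(zU_2)=T(zt_2)-T(z\dd_2A)\ ,
\]
with $z\in\Wc'$ trace-class and $\Hc$-linear. Omit from the notation the
argument in $X(\Cc_1)$, on which $\Hc$ does not act. Then $T(zt_2)$ sends
$y\in\Cb^{2k}$ to $\tau(z(y))$. By the identification of odd forms in (b),
$T(z\dd_2A)$ sends $y\otimes h'\in\Cb^{2k}\otimes\ker\eta=\Cb^{2k+1}$ to
$\pm\tau(z(y)A(h'))$. Both forms are invariant, because
\[
z(h\cdot y)=h(z(y))\ ,\qquad
\sum z(h_{(0)}\cdot y)\,A(h_{(1)}h')=h\big(z(y)A(h')\big)\ ,
\]
and $\tau\circ h=\chi(h)\tau$. Since $\BB_1$ acts only on the omitted
argument, this settles $\Ch(A)$ and $\xi$. The same reasoning with
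coefficients in $\Lc\otimes\Om[0,1]$ settles $\beta_x$. \cqfd

\end{document}
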